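# The extremal process of a branching random walk through finitely many interfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider a branching random walk whose reproduction law changes at finitely many macroscopic times. Mallein proved that its centred maximum is tight. Convergence of the extremal process was known for one stage, and for two stages in two of the three regimes. We determine the limit for any number of stages and in every regime, under second-moment and $L\log L$-type conditions. It is a cascade of randomly shifted decorated Poisson processes. Their intensities are given by an explicit Brownian bridge functional, and their decorations by a backward spine construction. For lattice displacements we identify all subsequential limits. A special case is Luo's conjecture on the extremal process of the two-speed walk in the mean regime.

## 1. Introduction

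### 1.1 Model and hypotheses

Fix $P\ge1$, numbers $\tau_1,\dots,\tau_P>0$, and point processes $\mathcal L_1,\dots,\mathcal L_P$ on $\mathbb R$. These may be empty or infinite with positive probability. For each $n$, take integers
$$n_p=\tau_pn+o(\sqrt n),\qquad N_p=n_1+\dots+n_p,\qquad N=N_P .$$
The usual choice is $N_p=\lfloor(\tau_1+\dots+\tau_p)n\rfloor$.

Step $j$, from generation $j-1$ to generation $j$, belongs to *stage* $p$ if $N_{p-1}<j\le N_p$. In such a step each particle is replaced by children, displaced from it by an independent copy of $\mathcal L_p$. The process starts with one particle at $0$. We write $V(u)$ for the position of a particle $u$, $|u|$ for its generation and $u_j$ for its ancestor in generation $j$.

We assume that there are $0<\theta_1\le\dots\le\theta_P$ such that $\kappa_p=\log\mathbb E\sum_{y\in\mathcal L_p}e^{\theta_py}$ is finite and (H1)–(H3) below hold. Put
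$$\Xi_p=\sum_{y\in\mathcal L_p}\delta_{\kappa_p-\theta_py},\qquad Y^{(p)}=\sum_{\xi\in\Xi_p}e^{-\xi},$$
and define a random variable $\Delta^{(p)}$ by $\mathbb Eg(\Delta^{(p)})=\mathbb E\sum_{\xi\in\Xi_p}g(\xi)e^{-\xi}$.

* **(H1)** $\sigma_p^2=\operatorname{Var}\Delta^{(p)}\in(0,\infty)$. We write $h_p=\mathbb E\Delta^{(p)}$.
* **(H2)** The numbers $H_p=\sum_{q\le p}\tau_qh_q$ are nonnegative, $H_P=0$, and $H_p=0$ whenever $\theta_p<\theta_{p+1}$.
* **(H3)** $\mathbb E[Y^{(p)}\log_+Y^{(p)}]<\infty$ for all $p$. If stage $p$ is *critical*, meaning $H_{p-1}=H_p=0$, then $\mathbb E[Y^{(p)}\log_+^2Y^{(p)}]<\infty$.

In terms of log-Laplace transforms, $h_p=\kappa_p(\theta_p)-\theta_p\kappa_p'(\theta_p)$ and $\sigma_p^2=\theta_p^2\kappa_p''(\theta_p)$.

Condition (H2) does not single out a regime. It is the Lagrange condition that characterises the optimal path in [20, Section 1.2]. For example, take binary branching and centred Gaussian steps with an arbitrary piecewise constant positive variance. Then (H1)–(H3) hold with $\theta_p=\sqrt{2\log2}/\bar\varsigma_p$, where $\bar\varsigma_p^2$ is the slope on stage $p$ of the concave hull of the cumulative variance.

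### 1.2 Previous results

* **One stage.** In the non-lattice case, Aïdékon [1] proved convergence in law of the centred maximum, and Madaule [19] that of the extremal process. For the maximum in the lattice case see [10, 11].
* **Two stages.** Luo [16] proved convergence of the maximum and of the extremal process in the fast regime ($\theta_1=\theta_2$, $h_1>0$) and in the slow regime ($\theta_1<\theta_2$), for non-lattice laws without extinction. Luo conjectured both statements in the mean regime ($\theta_1=\theta_2$, $h_1=h_2=0$). Chataignier and Luo [11] then proved the statement about the maximum in the mean regime, together with its lattice analogue.
* **Any number of stages.** Mallein [20] found the logarithmic correction and proved tightness of the centred maximum. The Gaussian case is treated by Fang and Zeitouni [14] for two stages and by Ouimet [21] in general. To my knowledge, tightness is the best result available for $P\ge3$.

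For branching Brownian motion, Bovier and Hartung [8] treated two speeds, and speed functions strictly below the diagonal. Speed functions converging to the identity are studied in [3].

### 1.3 Results

Let $\mathcal N$ be the space of point measures on $\mathbb R$ that are finite on every $[y,\infty)$, with the vague topology of $(-\infty,+\infty]$. The maximum, with values in $[-\infty,\infty)$, is continuous on $\mathcal N$. Convergence in $\mathcal N$ therefore includes convergence of the maximum.

For point processes $\mathcal A$ and $\mathcal F$, let $\mathcal A\circledast\mathcal F$ be obtained by replacing each atom $y$ of $\mathcal A$ by an independent copy of $\mathcal F$ translated by $y$. This operation is associative in law.

A *block* is a maximal interval $B=\{p_0,\dots,p_1\}$ on which $\theta_p$ has a constant value $\theta_B$. Let $B_1,\dots,B_T$ be the blocks in order. To each block we attach the following objects.

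**Centring.** Put
$$a=\mathbf 1_{\{h_{p_0}=0\}},\quad b=\mathbf 1_{\{h_{p_1}=0\}},\quad \gamma_B=\frac{1+a+b}2,\quad \mathfrak m_{B,n}=\frac1{\theta_B}\Big(\sum_{p\in B}n_p\kappa_p-\gamma_B\log n\Big).$$

**Contact set.** Put $\Sigma_B=\sum_{p\in B}\tau_p\sigma_p^2$ and $t_p=\Sigma_B^{-1}\sum_{p_0\le q\le p}\tau_q\sigma_q^2$. Let $H:[0,1]\to[0,\infty)$ interpolate linearly the values $H(t_p)=H_p$, $p_0-1\le p\le p_1$, and let $\Gamma_B=\{H=0\}$. With $W$ a standard Brownian bridge, set
$$\Pi_B=\lim_{\varepsilon\downarrow0}\varepsilon^{-a-b}\,\mathbb P\big(W_s\ge-\varepsilon\text{ for all }s\in\Gamma_B\big).\tag{1.1}$$
We will show that this limit exists in $(0,\infty)$.

**Random shift.** Let $X$ be a homogeneous branching random walk with displacement law $\Xi_{p_0}$, and put
$$Z_B=\lim_{k\to\infty}\sum_{|u|=k}X(u)^ae^{-X(u)} .$$
This is the limit of the additive martingale if $a=0$, and of the derivative martingale if $a=1$.

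**Reference measure.** The block is *lattice with span $d$* if $d$ is the largest positive number such that each $\mathcal L_p$, $p\in B$, is a.s. contained in a deterministic coset $y_p+d\mathbb Z$. In that case $\lambda_{B,n}$ gives mass $d$ to each point of $\sum_{p\in B}n_py_p-\mathfrak m_{B,n}+d\mathbb Z$. If there is no such $d$, the block is *non-lattice* and $\lambda_{B,n}$ is Lebesgue measure. A single non-lattice stage makes its block non-lattice.

Finally, set $\mathfrak m_n=\sum_B\mathfrak m_{B,n}$ and $\mathcal E_n=\sum_{|u|=N}\delta_{V(u)-\mathfrak m_n}$.

**Theorem 1.** *Assume (H1)–(H3). For each block $B$, formula (5.3) defines a constant $c_B\in(0,\infty)$ and a point process $\mathcal D_B\in\mathcal N$ with maximum $0$. Both depend only on $\theta_B$ and on the last reproduction law of $B$. Put*
$$C_B=\frac{c_B\,\Pi_B}{\sqrt{2\pi}\;\Sigma_B^{\gamma_B}} .$$
*Let $n\to\infty$ along any sequence on which each $\lambda_{B,n}$ converges vaguely, to $\lambda_B$ say. Then*
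$$\mathcal E_n\ \Longrightarrow\ \mathcal P_{B_1}\circledast\cdots\circledast\mathcal P_{B_T}\qquad\text{in }\mathcal N .$$
*Here $\mathcal P_B$ is a Poisson process with random intensity $C_BZ_B\,\theta_Be^{-\theta_By}\lambda_B(dy)$, in which each atom is replaced by an independent translated copy of $\mathcal D_B$.*

Every sequence has a subsequence on which all the $\lambda_{B,n}$ converge. So the theorem describes all limit points of $\mathcal E_n$.

**Corollary 2.** *If every block is non-lattice, then $\mathcal E_n$ converges along the full sequence to a randomly shifted decorated Poisson process. There is $C_*\in(0,\infty)$ such that, for all $y\in\mathbb R$,*
$$\mathbb P\Big(\max_{|u|=N}V(u)\le\mathfrak m_n+y\Big)\to\mathbb E\exp\big(-C_*Z_{B_1}e^{-\theta_1y}\big).$$

**Corollary 3 (the conjecture of [16]).** *Let $P=2$, $N_1=\lfloor tn\rfloor$, $N=n$, $\theta_1=\theta_2=\theta$ and $h_1=h_2=0$. Assume (H1), (H3) and that $\mathcal L_2$ is non-lattice. Then $\mathcal E_n$ converges to a decorated Poisson process with random intensity*
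$$c\,\sqrt{2/\pi}\,\big(t\sigma_1^2+(1-t)\sigma_2^2\big)^{-3/2}\,Z\,\theta e^{-\theta y}\,dy ,$$
*where $c$ and $Z$ are the quantities $c_B$ and $Z_B$ of the single block. The decoration is the limit in law of the homogeneous $\mathcal L_2$-branching random walk at time $n$, seen from its maximum and conditioned on this maximum being at least $n\kappa_2'(\theta)$.*

**What is new.** Theorem 1 contains the fast and slow regimes of [16]. It adds the extremal process in the mean regime, all models with $P\ge3$, and lattice extremal processes. It also allows extinction.

For $P\ge3$ there are behaviours that cannot occur with two stages, and that do not arise by concatenating two-stage limits. The last two rows of the table are the simplest examples.

| Contact set $\Gamma$ | $\gamma$ | Martingale | $\Pi$ |
|---|---|---|---|
| $\{0,1\}$ (fast regime) | $1/2$ | additive | $1$ |
| $[0,1]$ (mean regime) | $3/2$ | derivative | $2$ |
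| $\{0,s,1\}$ | $1/2$ | additive | $1/2$ |
| $[0,s]\cup\{1\}$ | $1$ | derivative | $\sqrt{2(1-s)/(\pi s)}$ |

**Sources of the method.** Placing the spine on the extremal particle, and the two-case argument in Lemma 6, follow Aïdékon [1]. The backward construction of the cluster is modelled on [4, 17]. We use deviations tending to infinity with $n$, as in [11]. Cascades and bridge constants of a similar kind appear in the work of Bovier and Kurkova [9] on the generalised random energy model. The proof does not use the convergence theorems for extremes in [1, 11, 16, 19].

Throughout, $C$ is a constant that may change from line to line, and $n$ is large. We write $\mathbb Q[F;E]$ for the integral of $F\mathbf 1_E$ with respect to a measure $\mathbb Q$.

## 2. Random walk estimates

In this section $(S_k)$ is a random walk from $0$ whose i.i.d. steps $\Delta_k$ have variance $\sigma^2\in(0,\infty)$. Put $\underline S_k=\min_{i\le k}S_i$. We use the concentration bound
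$$\sup_y\mathbb P(S_k\in[y,y+1])\le C(1+k)^{-1/2}.\tag{2.1}$$

Now suppose that $\mathbb E\Delta_1\ge0$. Let $\iota=1$ if the mean is zero, and $\iota=0$ otherwise. Define $U$ on $[0,\infty)$ as follows.

* If $\iota=0$, put $U(y)=\mathbb P(\inf_kS_k\ge-y)$.
* If $\iota=1$, let $R$ be the renewal function of the strict descending ladder heights, with $R(0)=1$. Let $U$ be the multiple of $R$ for which $U(y)\sim y$ at infinity.

In both cases $U$ is positive and nondecreasing, $U(y)\sim y^\iota$, and for $y\ge0$,
$$U(y)=\mathbb E[U(y+S_k);\underline S_k\ge-y],\qquad \mathbb P(\underline S_k\ge-y)\le C(1+y)^\iota(1+k)^{-\iota/2}.\tag{2.2}$$
If $\iota=1$, then also $\mathbb P(\underline S_k\ge0)\sim U(0)\sqrt{2/(\pi\sigma^2k)}$ and
$$\mathbb P(\underline S_k\ge0,\ S_k\le y)\le C(1+y)^2(1+k)^{-3/2}.\tag{2.3}$$
These facts are standard; see [15] and [2, Section 2]. For $\iota=1$, the rescaled walk conditioned on $\underline S_k\ge0$ converges to the Brownian meander [7]. None of this requires a non-lattice assumption.

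The next two lemmas are variants of well-known estimates. We prove them in the form we need.

**Lemma 4.** *Let $k\to\infty$, with $y\ge0$ either fixed, or tending to infinity with $y=o(\sqrt k)$. Then*
$$\mathbb P(\underline S_k\ge-y)\sim U(y)\big(2/(\pi\sigma^2k)\big)^{\iota/2}.$$
*Given this event, the centred and rescaled path converges to the Brownian meander if $\iota=1$, and to Brownian motion if $\iota=0$.*

*Proof.* Let $\iota=0$. If $y\to\infty$, the event has probability tending to $1$. If $y$ is fixed, then for large $k_0$ it differs from $\{\underline S_{k_0}\ge-y\}$ by an event of small probability, uniformly in $k\ge k_0$. In both cases Donsker's theorem gives the claim.

Let $\iota=1$, and put $E_j=\{S_j<S_i\text{ for all }i<j,\ S_j\ge-y\}$. Then $\sum_j\mathbb P(E_j)=R(y)\asymp1+y$. Time reversal and (2.3) give $\mathbb P(E_j)\le C(1+y)^2(1+j)^{-3/2}$. Splitting at the first minimum,
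$$\mathbb P(\underline S_k\ge-y)=\sum_{j\le k}\mathbb P(E_j)\,\mathbb P(\underline S_{k-j}\ge0).$$
Choose $k_0$ with $(1+y)^2\ll k_0\ll k$. The terms with $j>k_0$ sum to $O((1+y)^2(k_0k)^{-1/2})=o(R(y)k^{-1/2})$. Also $\sum_{j>k_0}\mathbb P(E_j)=o(R(y))$. This proves the equivalence.

For $j\le k_0$, the path after time $j$ converges to the meander. The path before time $j$ stays above $-y$, and the strong Markov property gives
$$\sum_{j\le k_0}\mathbb P\Big(E_j,\ \max_{i\le j}S_i>\varepsilon\sqrt k\Big)\le\mathbb P\Big(\max_{i\le k_0}S_i>\varepsilon\sqrt k\Big)R(y)=o(R(y)).$$
So the part before time $j$ disappears in the scaling limit. ∎

**Lemma 5.** *Let $(\Delta_k,\eta_k)$ be i.i.d. pairs, with $\Delta_k$ as above, $\eta_k\ge0$ and $\mathbb E\eta_1^{1+\iota}<\infty$. For $x\ge0$ put*
$$\mathcal T(x)=\sum_{k\ge1}\mathbb E\Big[(1+x+S_k)^\iota\big(1\wedge e^{\eta_k-(x+S_{k-1})/2}\big);\ \underline S_k\ge-x\Big].$$
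*Then $\mathcal T(x)<\infty$, and $\mathcal T(x)=o(x^\iota)$ as $x\to\infty$.*

*Proof.* For integers $y\ge0$ let $\mathsf g(x,y)=\sum_{k\ge0}\mathbb P(x+S_k\in[y,y+1),\ \underline S_k\ge-x)$.

If $\iota=0$, transience gives $\mathsf g(x,y)\le C\,\mathbb P(x+\inf_kS_k<y+1)$.

If $\iota=1$, splitting at the first minimum and using duality gives
$$\mathsf g(x,y)=\int_{[0,x]}R^+\big([y,y+1)-(x-t)\big)\,R(dt),$$
where $R^+$ is the renewal measure of the weak ascending ladder heights. Both renewal measures give bounded mass to unit intervals, and only $t>x-y-1$ contributes. Hence $\mathsf g(x,y)\le C(1+x\wedge y)$.

In both cases $\mathsf g(x,y)/(1+x)^\iota$ is bounded, and it tends to $0$ as $x\to\infty$ for fixed $y$. Now
$$\mathcal T(x)\le\sum_{y\ge0}\mathsf g(x,y)\,\mathbb E\big[(2+y+|\Delta_1|)^\iota(1\wedge e^{\eta_1-y/2})\big].$$
The expectations on the right have sum at most $C\,\mathbb E[(1+\eta_1)(1+\eta_1+|\Delta_1|)^\iota]<\infty$. Dominated convergence finishes the proof. ∎

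## 3. One block: the spine and a priori bounds

In Sections 3–6 there is a single block $\{1,\dots,P\}$, and we drop the index $B$. Let $X$ be the branching random walk with displacement laws $\Xi_p$, and put $\ell_n=\gamma\log n$. Then
$$V(u)-\mathfrak m_n=-(X(u)-\ell_n)/\theta\qquad(|u|=N),$$
so we study the lowest particles of $X$. Under $\mathbb P_x$ the process $X$ starts at $x$.

By (H2), $h_1\ge0\ge h_P$. Stage $1$ is critical if $a=1$, and stage $P$ is critical if $b=1$. Set
$$m=\lfloor n\min_p\tau_p/10\rfloor .$$

### The martingale limit

Write $Y=Y^{(1)}$ and $\bar Y=\sum_{\xi\in\Xi_1}(1+\xi_+)e^{-\xi}$. By (H1), $\bar Y$ is integrable. Distinguishing $\bar Y\le Y^2$ from $\bar Y>Y^2$ gives $Y\log_+^2\bar Y\le4Y\log_+^2Y+C\bar Y$. Therefore
$$\mathbb E[Y\log_+^2\bar Y]<\infty\qquad\text{if }a=1.\tag{3.1}$$
In that case the Cauchy–Schwarz inequality gives
$$\mathbb E[\bar Y\log_+\bar Y]^2\le\mathbb E[(1+\Delta^{(1)}_+)^2]\,\mathbb E[Y\log_+^2\bar Y]<\infty .$$
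Also, $\Xi_1$ is supercritical, because $\mathbb E\,\Xi_1(\mathbb R)=\mathbb Ee^{\Delta^{(1)}}>e^{h_1}\ge1$.

We use the following two known results. The limit $Z$ exists a.s., is finite, and is positive a.s. on survival, if either

* $h_1>0$ and $\mathbb E[Y\log_+Y]<\infty$ (see [5, 18]); or
* $h_1=0$, $\sigma_1^2<\infty$ and $\mathbb E[Y\log_+^2Y+\bar Y\log_+\bar Y]<\infty$ (see [6, 1, 12]).

We have just checked that one of these always applies.

### The spine

Under $\mathbb Q_x$, let $(\Delta_j,\Omega_j)_{j\le N}$ be independent, with
$$\mathbb Q_x[F(\Delta_j,\Omega_j)]=\mathbb E\sum_{\xi\in\Xi_p}e^{-\xi}F(\xi,\Xi_p-\delta_\xi)\qquad(j\text{ in stage }p).$$
Put $S_j=x+\Delta_1+\dots+\Delta_j$. From each point $S_{j-1}+\xi$, $\xi\in\Omega_j$, start an independent ordinary branching random walk at time $j$. Let $\mathcal X_j$ be the point measure of all their descendants at time $N$.

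The spinal decomposition ([18], [20, Section 2]) states that, for measurable $F\ge0$,
$$\mathbb E_x\sum_{|u|=N}F\Big((X(u_j))_j,\sum_{|v|=N}\delta_{X(v)}\Big)=\mathbb Q_x\Big[e^{S_N-x}F\Big((S_j)_j,\ \delta_{S_N}+\sum_j\mathcal X_j\Big)\Big].\tag{3.2}$$
The same formula holds for earlier generations.

Let $Y_j=e^{-\Delta_j}+\sum_{\xi\in\Omega_j}e^{-\xi}$. By (H3), $\log_+Y_j$ is integrable under $\mathbb Q_x$, and it is square integrable in a critical stage.

Write $\hat S_k=S_{N-k}-S_N$. For $k\le2m$ this is a random walk with steps distributed as $-\Delta^{(P)}$. From now on $U$ is the function of Section 2 for this walk, which has $\iota=b$. The forward walk in stage $1$ has $\iota=a$.

We will often use the following consequence of (2.1).

**(S)** Fix a run of $m$ consecutive steps in one stage, ending no later than time $j$. Let $F\ge0$ and $y\in\mathbb R$ be functions of the other steps. Then
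$$\mathbb Q_x[F;S_j\in[y,y+1]]\le Cn^{-1/2}\mathbb Q_x[F],\qquad \mathbb Q_x[Fe^{S_j};S_j\le y]\le Cn^{-1/2}\mathbb Q_x[Fe^y].$$

Together with (2.2) this gives, for $x,y\ge0$ and every unit interval $I$,
$$\mathbb Q_x\Big(\min_{j\le m}S_j\ge0,\ \min_{k\le m}\hat S_k\ge-y,\ S_N\in I\Big)\le C(1+x)^a(1+y)^bn^{-\gamma}.\tag{3.3}$$

Finally, $\sum_{|u|=j}e^{-X(u)}$ is a nonnegative martingale. The maximal inequality gives
$$\mathbb P_x(\exists u:\ X(u)\le y)\le e^{y-x},\tag{3.4}$$
and this holds for a process started at any time.

### A priori bounds

**Lemma 6.** *There is a bounded function $\psi$, with $\psi(L)\to0$ as $L\to\infty$, such that for all $x\ge0$, $\ell\in\mathbb R$ and integers $L\ge0$,*
$$\mathbb P_x\Big(\exists|u|=N:\ X(u)\le\ell,\ \min_jX(u_j)\ge0,\ \min_{j\ge N-2m}X(u_j)\le\ell-L\Big)\le\psi(L)(1+x)^ae^{\ell-\ell_n-x}.$$
*If $b=1$, one can take $\psi(L)=Ce^{-L/5}$. The same bound holds for the process started from $x$ at any time $j_0\le m$.*

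*Proof.* We use the constraint $X(u_j)\ge0$ only during the first $m$ steps after the start. The argument is therefore the same for every $j_0\le m$.

*Case $b=0$.* Let $D=-\min_{k\le2m}\hat S_k$. The constraints force $S_N\le\ell-(L-D)_+$. By (3.2), (S) and (2.2), the expected number of particles in question is at most
$$C(1+x)^an^{-\gamma}e^{\ell-x}\,\mathbb Q\big[e^{-(L-D)_+}\big].$$
Since $\hat S$ has positive drift, $D$ is stochastically bounded uniformly in $n$. This proves the claim.

*Case $b=1$.* Fix an integer $i\ge L$. Consider the particles whose minimum over $[N-2m,N]$ lies in $I=(\ell-i-1,\ell-i]$ and is attained at time $N-k$, where $0\le k\le2m$. Let
$$E_k=\Big\{\min_{j\le m}S_j\ge0,\quad S_{N-k}\in I,\quad S_j\ge S_{N-k}\text{ for }N-2m\le j\le N-k\Big\}.$$
By (S) and (2.2),
$$\mathbb Q_x(E_k)\le C(1+x)^an^{-(1+a)/2}(2m-k+1)^{-1/2}.$$

Put $k_0=e^{i/2}$. For $k\le k_0$, count the ancestors at time $N-k$. Their expected number is at most $e^{\ell-i-x}\mathbb Q_x(E_k)$. For $k>k_0$, count the particles at time $N$. By (2.3), their expected number is at most $Ce^{\ell-x}\mathbb Q_x(E_k)(1+i)^2k^{-3/2}$.

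Splitting the sums at $k=m$ shows that
$$\sum_{k\le k_0\wedge2m}(2m-k+1)^{-1/2}\le\frac{Ck_0}{\sqrt n},\qquad\sum_{k_0<k\le2m}(2m-k+1)^{-1/2}k^{-3/2}\le\frac C{\sqrt{k_0n}} .$$
So the contribution of $i$ is at most
$$C(1+x)^an^{-\gamma}e^{\ell-x}\big(e^{-i/2}+(1+i)^2e^{-i/4}\big).$$
Summing over $i\ge L$ completes the proof. ∎

Put $z_n=\min_{|u|=N}X(u)-\ell_n$, with $z_n=+\infty$ on extinction. Lemma 6 with $L=0$, together with (3.4) and translation invariance, gives
$$\mathbb P_x(z_n\le z)\le C\big(1+(x-z)_+\big)^ae^{z-x}\qquad(x,z\in\mathbb R).\tag{3.5}$$
This too is uniform over starting times $j_0\le m$.

**Lemma 7.** *For each $\beta>1$ and all $x\ge0$,*
$$\mathbb P_x\Big(\sum_{|u|=N}e^{-\beta(X(u)-\ell_n)}\ge1\Big)\le C_\beta(1+x)^ae^{-x}.$$

*Proof.* Discard the event that some particle goes below $0$, and the event $z_n\le0$. If $b=1$, also discard the events of Lemma 6 with $\ell=\ell_n+y$ and $L=10y$, for $y=1,2,\dots$. Since $\sum_ye^{-2y}e^y<\infty$, the total discarded probability is at most $C(1+x)^ae^{-x}$.

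On the remaining event, a particle with $X(u)-\ell_n\in(y-1,y]$ has a nonnegative path. If $b=1$, it also satisfies $X(u_j)\ge X(u)-10y$ for $j\ge N-2m$. By (3.2) and (3.3), the expected number of such particles is at most $C(1+x)^a(1+y)^be^{y-x}$. Multiply by $e^{-\beta(y-1)}$, sum over $y$, and apply Markov's inequality. ∎

## 4. A local limit theorem for the spine

In the non-lattice case, let $\omega_n$ be Lebesgue measure. In the lattice case, let it give mass $\theta d$ to each point of the coset of $\theta d\mathbb Z$ that carries $S_N-\ell_n$ under $\mathbb Q_x$.

Throughout Sections 4 and 5, $n\to\infty$ along a sequence, and the starting point $x=x_n$ satisfies
$$x\to\infty,\qquad x=o(\sqrt n),\qquad\omega_n\to\omega\text{ vaguely}.\tag{4.1}$$
Put
$$\mathbb Q^*=n^\gamma x^{-a}\mathbb Q_x,\qquad K=\frac{\Pi}{\sqrt{2\pi}\,\Sigma^\gamma}.$$
Let $j\mapsto s_j$ be linear on each stage, with $s_{N_p}=t_p$. Define the event
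$$J_\varepsilon=\big\{S_j\ge\varepsilon\sqrt n+\tfrac12nH(s_j)\text{ for all }m\le j\le N-m\big\}.$$

**Proposition 8.** *The limit (1.1) exists in $(0,\infty)$. Fix $L,L'\ge0$ and a nonnegative $g\in C_c(\mathbb R)$. Let $m'=2m-O(1)$ be an integer, and put*
$$G=\Big\{\min_{j\le N}S_j\ge-L,\ \min_{k\le m'}\hat S_k\ge-L'\Big\}.$$
*Then*
$$\mathbb Q^*[g(S_N-\ell_n);G]\to K\,U(L')\int g\,d\omega,\tag{4.2}$$
$$\lim_{\varepsilon\downarrow0}\limsup_n\mathbb Q^*[g(S_N-\ell_n);G\setminus J_\varepsilon]=0.\tag{4.3}$$

*Proof.* Let $w_n\in C[0,1]$ interpolate linearly the values $w_n(s_j)=(S_j-\mathbb Q_x[S_j])/\sqrt{\Sigma n}$. Since $n_p=\tau_pn+o(\sqrt n)$ and $x=o(\sqrt n)$,
$$S_j=nH(s_j)+\sqrt{\Sigma n}\,\big(w_n(s_j)+o(1)\big),\tag{4.4}$$
where the error is deterministic and uniform in $j$.

Let $0<\alpha<\alpha'<\alpha''<1$ be the limits of $s_m$, $s_{N-m'}$ and $s_{N-m}$. Cut the steps into three independent pieces: $(0,m]$, $(m,N-m']$ and $(N-m',N]$. Up to time changes that tend to the identity, these correspond to $[0,\alpha]$, $[\alpha,\alpha']$ and $[\alpha',1]$. Let $\varphi_t$ denote the centred Gaussian density with variance $t$.

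*Step 1: the middle piece.* Let $w_n^\circ$ be the increment process of $w_n$ on the middle piece, and let $S^\circ$ be the centred sum of its steps. Suppose that $y_n/\sqrt{\Sigma n}\to y$ and that $S^\circ-y_n$ lies in the support of $\omega_n$. We claim that, for bounded Lipschitz $F$,
$$\sqrt{\Sigma n}\;\mathbb Q[F(w_n^\circ)g(S^\circ-y_n)]\to\varphi_{\alpha'-\alpha}(y)\,\mathbb E[F(W^y)]\int g\,d\omega,\tag{4.5}$$
where $W^y$ is a Brownian bridge from $0$ to $y$ on $[\alpha,\alpha']$.

Fix a small $\eta>0$. In each stage, select a run of $\lfloor\eta n\rfloor$ steps of the middle piece, at a fixed macroscopic location. The sum of the selected steps is a sum of $\lfloor\eta n\rfloor$ i.i.d. copies of $\Delta^{(1)}+\dots+\Delta^{(P)}$, where the summands are independent. The characteristic function of this variable has modulus one exactly where those of all its summands do. So it is non-lattice if the block is, and otherwise it has maximal span $\theta d$.

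Let $S^\eta$ be the centred sum of the selected steps, and put $\eta'=\eta\sum_p\sigma_p^2/\Sigma$. The local limit theorem of Gnedenko and Stone [22] gives
$$\sqrt{\Sigma n}\;\mathbb Q[g(S^\eta-z)]=\varphi_{\eta'}\big(z/\sqrt{\Sigma n}\big)\int g\,d\omega_n+o(1),$$
uniformly over those $z$ for which $S^\eta-z$ lies in the support of $\omega_n$.

Let $w_n^{\circ,\eta}$ be $w_n^\circ$ with the selected increments replaced by zero. Condition on the unselected steps, and apply the last display and Donsker's theorem. This proves (4.5) with $w_n^{\circ,\eta}$ in place of $w_n^\circ$, and with $W^y$ modified in the same way. By (S), applied to a run of unselected steps, and Doob's inequality,
$$\sqrt n\;\mathbb Q\big[\|w_n^\circ-w_n^{\circ,\eta}\|_\infty\,g(S^\circ-y_n)\big]\le C\sqrt\eta .$$
Letting $\eta\to0$ proves (4.5).

*Step 2: the two ends.* Let $G^0=\{\min_{j\le m}S_j\ge-L,\ \min_{k\le m'}\hat S_k\ge-L'\}$. By Lemma 4,
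$$\mathbb Q_x(G^0)\sim\chi\,x^aU(L')(\Sigma n)^{-(a+b)/2},\qquad\chi=\Big(\frac2{\pi\alpha}\Big)^{a/2}\Big(\frac2{\pi(1-\alpha')}\Big)^{b/2}.$$
Given $G^0$, the first piece and the reversed last piece converge to independent processes $w^-$ on $[0,\alpha]$ and $w^+$ on $[0,1-\alpha']$. The process $w^-$ is a meander if $a=1$ and a Brownian motion if $a=0$. The same holds for $w^+$ with $b$ in place of $a$.

Define a finite measure $\mu$ on $C[0,1]$ as follows. Set $w=w^-$ on $[0,\alpha]$ and $w(s)=w^+(1-s)$ on $[\alpha',1]$. Join the two parts by a Brownian bridge, and weight the resulting law by $\chi\,\varphi_{\alpha'-\alpha}(w(\alpha')-w(\alpha))$.

By (4.4), $w_n(1)=o(1)$ whenever $g(S_N-\ell_n)\neq0$. By (S), the left side of (4.5) is bounded uniformly in $y_n$. Condition on the two end pieces, and use Skorokhod's representation, (4.5) and dominated convergence. We obtain the weak convergence of finite measures
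$$\Sigma^\gamma\,\mathbb Q^*[g(S_N-\ell_n);\ G^0,\ w_n\in\cdot\,]\ \Longrightarrow\ \Big(U(L')\int g\,d\omega\Big)\mu .\tag{4.6}$$

*Step 3: the interior barrier.* Put $\mathsf I(w)=\min\{w(s):s\in\Gamma\cap[\alpha,\alpha'']\}$, with $\min\varnothing=+\infty$.

Under $\mu$, the pair $(w(\alpha),w(\alpha'))$ has a density, which is positive on $(0,\infty)^2$. So the law of $w|_{[\alpha,\alpha']}$ is absolutely continuous with respect to that of a Brownian motion restricted to this interval. The minimum of the latter over a nonempty compact subset has no atom, because its value at $\alpha$ has a density and is independent of the later increments. On $[\alpha',\alpha'']$, either $b=1$ and $w>0$, or $b=0$ and $\Gamma$ has no point. Hence
$$\mu(\mathsf I=0)=0,\qquad\mu(\mathsf I>0)>0 .$$
The second statement uses that a bridge between positive endpoints stays positive with positive probability.

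Consider deterministic trajectories with $w_n\to w$ uniformly.

* If $\mathsf I(w)<0$, then $G$ fails for large $n$. Indeed, $\Gamma$ is a union of points $t_p$ and intervals $[t_{p-1},t_p]$. So each of its points is a limit of grid points $s_j\in\Gamma$, and (4.4) applies.
* If $\sqrt\Sigma\,\mathsf I(w)>\varepsilon$, then $J_\varepsilon$ holds for large $n$. Otherwise there are violating indices with $s_j\to s\in[\alpha,\alpha'']$ along a subsequence. Then (4.4) forces $H(s)=0$ and $\sqrt\Sigma\,w(s)\le\varepsilon$, a contradiction.

For large $n$, on the event $g(S_N-\ell_n)\ne0$ we have $G^0\cap J_\varepsilon\subset G\subset G^0$. This is because, on $G^0$, $S_j\ge S_N-L'\ge-L$ for $j\ge N-m'$.

By (4.6) and Skorokhod's representation, the limit points of $\mathbb Q^*[g(S_N-\ell_n);G]$ and of $\mathbb Q^*[g(S_N-\ell_n);G\cap J_\varepsilon]$ therefore lie in the interval
$$\Sigma^{-\gamma}U(L')\int g\,d\omega\cdot\big[\mu(\sqrt\Sigma\,\mathsf I>\varepsilon),\ \mu(\mathsf I\ge0)\big].$$
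Letting $\varepsilon\to0$ proves (4.3). It also proves (4.2), with $\Sigma^{-\gamma}\mu(\mathsf I>0)$ in place of $K$.

*Step 4: the constant.* Carry out the construction of Step 2 with $\chi=1$ and with both $w^\pm$ Brownian motions. The result is $(2\pi)^{-1/2}$ times the law of the standard bridge $W$.

As $\varepsilon\to0$, a Brownian motion stays above $-\varepsilon$ up to time $t$ with probability asymptotic to $\varepsilon\sqrt{2/(\pi t)}$. Given this event, it converges to the meander [13].

The set $\Gamma\cap[0,\alpha]$ equals $[0,\alpha]$ if $a=1$ and $\{0\}$ if $a=0$, and similarly at the other end. It follows that
$$(2\pi)^{-1/2}\varepsilon^{-a-b}\,\mathbb P\big(W\in\cdot\,,\ W\ge-\varepsilon\text{ on }\Gamma\setminus(\alpha,\alpha')\big)\Longrightarrow\mu .$$
Since $\mu(\mathsf I=0)=0$, the limit (1.1) exists and equals $\sqrt{2\pi}\,\mu(\mathsf I>0)$. ∎

## 5. The cluster of an extremal particle

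### Construction

Extend the reversed spine to an infinite sequence. Under $\mathbb Q$, let $(\hat\Delta_k,\hat\Omega_k)_{k\ge1}$ be i.i.d. with the spine law of stage $P$, and let $\hat Y_k$ be the corresponding variables $Y$. Put $\hat S_k=-\hat\Delta_1-\dots-\hat\Delta_k$.

Start independent $\Xi_P$-branching random walks from the points $\hat S_k+\xi$, $\xi\in\hat\Omega_k$. Let $\mathcal B_k$ be the point measure of their particles after $k-1$ generations. Put
$$\mathcal C_r=\delta_0+\sum_{k\le r}\mathcal B_k\qquad(1\le r\le\infty).$$
For $k\le2m$ we identify $\mathcal B_k$ with $\mathcal X_{N-k+1}$ translated by $-S_N$.

Let $\mathcal G_r$ be generated by the variables with index at most $r$. By (2.2) and Kolmogorov's extension theorem, there is a measure $\nu_L$ of total mass $U(L)$ such that
$$\nu_L|_{\mathcal G_r}=U(L+\hat S_r)\,\mathbf 1_{\{\min_{k\le r}\hat S_k\ge-L\}}\cdot\mathbb Q|_{\mathcal G_r}.\tag{5.1}$$
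These measures increase with $L$, because $U$ is nondecreasing.

Fix $A>0$ and $L\ge0$. By (3.4), given the spine, $\mathcal B_k$ charges $(-\infty,A]$ with probability at most $1\wedge e^{A-\hat S_k}\hat Y_k$. When $\hat S_{k-1}\ge-L$, this is at most $1\wedge e^{\eta_k-(L+\hat S_{k-1})/2}$, where $\eta_k=A+L+|\hat\Delta_k|+\log_+\hat Y_k$. By (H1) and (H3), $\eta_k$ has a moment of order $1+b$. Lemma 5 therefore gives
$$\sum_ke_k<\infty,\qquad e_k:=\mathbb Q\Big[(1+L+\hat S_k)^b;\ \min_{i\le k}\hat S_i\ge-L,\ \mathcal B_k((-\infty,A])>0\Big].\tag{5.2}$$

By (5.1), $\nu_L(\mathcal B_k((-\infty,A])>0)\le Ce_k$. By the Borel–Cantelli lemma, $\nu_L$-a.e., $\mathcal C_r$ and $\mathcal C_\infty$ agree on $(-\infty,A]$ for all large $r$. Each $\mathcal B_k$ is finite on left half-lines, because $\int e^{-z}\mathcal B_k(dz)$ has finite conditional mean given the spine. Hence so is $\mathcal C_\infty$.

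Define
$$\rho_L=\nu_L\Big[\frac{\mathbf 1_{\{\mathcal C_\infty((-\infty,0))=0\}}}{\mathcal C_\infty(\{0\})};\ \mathcal C_\infty\in\cdot\,\Big],\qquad\rho=\lim_{L\to\infty}\uparrow\rho_L,\qquad c=\text{total mass of }\rho .\tag{5.3}$$
Theorem 11 shows that $0<c<\infty$. The decoration $\mathcal D$ is the image under $z\mapsto-z/\theta$ of a point measure with law $\rho/c$. By construction, $\rho$ depends only on the law of $\Xi_P$.

### Only recent relatives contribute

Let $G_L$ be the event $G$ of Proposition 8 with $L'=L$ and $m'=2m$. Call a particle of generation $N$ *$L$-good* if its ancestral path satisfies the conditions that define $G_L$.

**Lemma 9.** *Fix $L$ and $A$. Let $G'=G_L\cap\{|S_N-\ell_n|\le A\}$ and $F_j=\{\mathcal X_j((-\infty,S_N+A])>0\}$. Then*
$$\lim_{r\to\infty}\limsup_n\ \mathbb Q^*\Big(G'\cap\bigcup_{j\le N-r}F_j\Big)=0 .$$

*Proof.* Constants may depend on $L$ and $A$. We treat three ranges of $j$.

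*Late steps: $j=N-k+1$ with $r<k\le m$.* Apply (2.2) to the first $m$ steps and to the reversed steps $k+1,\dots,k+m$, and apply (S). This gives $\mathbb Q^*(G'\cap F_j)\le Ce_k$. By (5.2), the sum over $k>r$ tends to $0$ as $r\to\infty$.

*Early steps: $j\le m$.* On $G'$, the event $F_j$ requires a descendant below $\ell_n+2A$. By (3.5), its probability given the spine is at most
$$1\wedge C\sum_{\xi\in\Omega_j}\big(1+(S_{j-1}+\xi)_+\big)^ae^{-S_{j-1}-\xi}\ \le\ 1\wedge e^{\eta_j-(L+S_{j-1})/2},$$
where now $\eta_j=C+\log_+\sum_{\xi\in\Omega_j}(1+\xi_+)^ae^{-\xi}$. By (H3) and (3.1), $\eta_j$ has a moment of order $1+a$.

Apply (2.2) to the steps $j+1,\dots,j+m$ and to the last $m$ steps, and apply (S). With $\mathcal T$ as in Lemma 5, we get
$$\sum_{j\le m}\mathbb Q^*(G'\cap F_j)\le Cx^{-a}\,\mathcal T(x+L)\to0 .$$

*Middle steps: $m<j\le N-m$.* By (4.3), it is enough to work on $J_\varepsilon$ for a fixed $\varepsilon>0$. Put $\zeta_j=\frac12\varepsilon\sqrt n+\frac14nH(s_{j-1})$, so that $S_{j-1}\ge2\zeta_j$ on $J_\varepsilon$. We first check that
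$$\sum_j\mathbb Q(\log Y_j>\zeta_j)\to0.\tag{5.4}$$

Let $Y$ denote a copy of $Y_j$ in the stage considered. A critical stage contributes at most $Cn\,\mathbb Q(\log Y>\varepsilon\sqrt n/2)$. This tends to $0$ because $\log_+Y$ is square integrable.

In a non-critical stage $p$, the function $H$ is linear, nonnegative, and positive at one endpoint at least. So $nH(s_i)$ is at least a positive constant times the distance from $i$ to $\{N_{p-1},N_p\}$. For some $\delta>0$, such a stage therefore contributes at most $2\sum_{i\ge0}\mathbb Q(\log Y>\delta(\sqrt n+i))$. This tends to $0$ because $\log_+Y$ is integrable. This proves (5.4).

Apply (2.2) to the first $m$ and the last $m$ steps, and apply (S) to a run avoiding $j$. This gives
$$\mathbb Q^*(G',\ \log Y_j>\zeta_j)\le C\,\mathbb Q(\log Y_j>\zeta_j).$$
By (5.4), we may thus assume that $\log Y_j\le\zeta_j$ for all middle steps. On $G'\cap J_\varepsilon$, (3.4) then bounds the conditional probability of the union of the middle events $F_j$ by
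$$\sum_je^{\ell_n+2A-S_{j-1}}Y_j\le CNn^\gamma e^{-\varepsilon\sqrt n/2}\to0 .$$
Since $\mathbb Q^*(G')$ is bounded by (3.3), the proof is complete. ∎

### The tail of the extremal process

A *test function* is a bounded measurable function $\Phi(z,\mathcal C)\ge0$ of a real number and a point measure with the following properties. It is continuous in $z$ for each $\mathcal C$. For some $A$, it vanishes when $|z|\ge A$ and depends only on the restriction of $\mathcal C$ to $(-\infty,A]$. No continuity in $\mathcal C$ is required.

For $|u|=N$, write $\mathcal C^u=\sum_{|v|=N}\delta_{X(v)-X(u)}$.

**Proposition 10.** *For every test function $\Phi$ and every $L\ge0$,*
$$x^{-a}e^x\,\mathbb E_x\sum_{u\ L\text{-good}}\Phi(X(u)-\ell_n,\mathcal C^u)\to K\int e^z\,\nu_L[\Phi(z,\mathcal C_\infty)]\,\omega(dz).$$

*Proof.* By (3.2) and Lemma 9, the left side differs from
$$\mathbb Q^*\big[e^{S_N-\ell_n}\Phi(S_N-\ell_n,\mathcal C_r);G_L\big]\tag{5.5}$$
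by an error that vanishes as $n\to\infty$ and then $r\to\infty$.

Fix $r$ and condition on $\mathcal G_r$. The law of the variables generating $\mathcal G_r$ does not depend on $n$. Only the event $\{\min_{k\le r}\hat S_k\ge-L\}$ contributes. On this event, for large $n$, the constraints $S_j\ge-L$ with $j>N-r$ hold automatically whenever $\Phi\ne0$.

The walk $(S_j)_{j\le N-r}$ is the spine of the model with $n_P$ replaced by $n_P-r$, and $S_N=S_{N-r}-\hat S_r$. Apply (4.2) to this walk, with
$$m'=2m-r,\qquad L'=L+\hat S_r,\qquad g(z)=e^{z-\hat S_r}\Phi(z-\hat S_r,\mathcal C_r).$$
Its limiting reference measure is $\omega$ translated by $\hat S_r$. So the conditional version of (5.5) converges to
$$K\,U(L+\hat S_r)\int e^z\Phi(z,\mathcal C_r)\,\omega(dz).$$
By (3.3), it is bounded by the integrable variable $C(1+L+\hat S_r)^b$. Hence, by (5.1), the quantity (5.5) converges to $K\int e^z\nu_L[\Phi(z,\mathcal C_r)]\,\omega(dz)$.

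Finally let $r\to\infty$, and use that $\mathcal C_r=\mathcal C_\infty$ on $(-\infty,A]$ eventually. ∎

Let $\mathcal C^{\min}$ be generation $N$ seen from its minimum. On extinction we set $\Phi(z_n,\mathcal C^{\min})=0$.

**Theorem 11.** *We have $0<c<\infty$. Let $\Phi\ge0$ be bounded and vanish for all sufficiently large $z$. Suppose that $g(z)\Phi(z,\mathcal C)$ is a test function for every nonnegative $g\in C_c(\mathbb R)$. Then, under (4.1),*
$$x^{-a}e^x\,\mathbb E_x\Phi(z_n,\mathcal C^{\min})\to K\iint e^z\,\Phi(z,\mathcal C)\,\rho(d\mathcal C)\,\omega(dz).\tag{5.6}$$

*Proof.* First let $\Phi$ be a test function with parameter $A$. Put
$$\tilde\Phi(z,\mathcal C)=\Phi(z,\mathcal C)\,\frac{\mathbf 1_{\{\mathcal C((-\infty,0))=0\}}}{1\vee\mathcal C(\{0\})}.$$
This is again a test function, and
$$\Phi(z_n,\mathcal C^{\min})=\sum_{|u|=N}\tilde\Phi(X(u)-\ell_n,\mathcal C^u).$$
Restricting the sum to $L$-good particles changes it by at most $\|\Phi\|_\infty$. It changes it only if some particle with $X(u)\le\ell_n+A$ is not $L$-good. By (3.4), and by Lemma 6 applied after a translation by the integer $L$, this event has probability at most
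$$e^{-x-L}+\psi(L)(1+x+L)^ae^{A-x}.$$
After multiplication by $x^{-a}e^x$, the upper limit of this bound is at most $e^{-L}+e^A\psi(L)$. Apply Proposition 10 to $\tilde\Phi$ and let $L\to\infty$. Monotone convergence gives (5.6) for test functions.

Sequences satisfying (4.1) exist, by passing to a subsequence. Choose a continuous $g$ with $0\le g\le1$, supported in some $[-A,A]$, such that $\int g\,d\omega>0$. For $\Phi=g(z)$, the left side of (5.6) is bounded by (3.5). Hence $c<\infty$.

For general $\Phi$, (3.5) gives $\limsup_nx^{-a}e^x\mathbb P_x(z_n\le-A')\le Ce^{-A'}$. Cutting off continuously near $-A'$ and letting $A'\to\infty$ proves (5.6).

It remains to show that $c>0$. With $g$ as above,
$$\sum_{|u|=N}\frac{g(X(u)-\ell_n)}{\mathcal C^u((-\infty,2A])}\le\mathbf 1_{\{z_n\le A\}},$$
because the denominator of each nonzero term counts every particle with a nonzero term. Under $\nu_L$, the number $\mathcal C_\infty((-\infty,2A])$ is finite, and $\nu_L$ has positive mass. Proposition 10 therefore gives $\liminf_nx^{-a}e^x\mathbb P_x(z_n\le A)>0$. If $c$ were $0$, this would contradict (5.6) applied to a continuous majorant of $\mathbf 1_{\{z\le A\}}$. ∎

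## 6. Proof of Theorem 1 for one block

Let $f\ge0$ be bounded and continuous, and vanish for large $z$. Put $k=\lfloor\log n\rfloor$. The descendants of a particle of generation $k$ form a model of the same kind, with $n_1$ replaced by $n_1-k$. This model has the same $K$, $\rho$ and $\ell_n$. For this model started at $x$, let
$$q_n(x)=1-\mathbb E_x\exp\Big(-\sum_uf(X(u)-\ell_n)\Big),$$
where the sum is over the last generation. By the branching property,
$$\mathbb E\exp\Big(-\sum_{|u|=N}f(X(u)-\ell_n)\Big)=\mathbb E\prod_{|v|=k}\big(1-q_n(X(v))\big).\tag{6.1}$$

In the lattice case, let $\mathbb X_n$ be the coset of $\theta d\mathbb Z$ that carries generation $k$. Otherwise let $\mathbb X_n=\mathbb R$. For every $x\in\mathbb X_n$, the measure $\omega_n$ of the shortened model is $\theta$ times the image of $\lambda_n$ under $y\mapsto-\theta y$. It therefore converges along our sequence, to $\omega$ say.

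Apply Theorem 11 with $\Phi(z,\mathcal C)=1-\exp(-\int f(z+z')\,\mathcal C(dz'))$, and let $\Lambda$ be the right side of (5.6). Put $\underline x_n=\frac14\log k$. The theorem holds for every sequence of starting points satisfying (4.1), so
$$\sup_{x\in\mathbb X_n\cap[\underline x_n,\,n^{1/4}]}\big|x^{-a}e^xq_n(x)-\Lambda\big|\to0 .$$
Also, $q_n(x)\le C(1+x_+)^ae^{-x}$ for all $x$, by (3.5).

Particles outside this window are negligible. Indeed, by (3.2) and (2.1),
$$\mathbb P\Big(\min_{|v|=k}X(v)\le\underline x_n\Big)\le\mathbb Q_0[e^{S_k};S_k\le\underline x_n]\le Ck^{-1/4}\to0,$$
$$\mathbb E\sum_{|v|=k}(1+X(v))e^{-X(v)}\mathbf 1_{\{X(v)>n^{1/4}\}}\le2n^{-1/4}\,\mathbb Q_0[S_k^2]\to0 .$$

Realise the first $k$ generations, for all $n$, on one homogeneous $\Xi_1$-branching random walk. The estimates above give
$$\sum_{|v|=k}q_n(X(v))\to\Lambda Z,\qquad\max_{|v|=k}q_n(X(v))\to0$$
in probability. So (6.1) converges to $\mathbb Ee^{-\Lambda Z}$.

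This is the Laplace functional of a Poisson process with intensity $KcZe^z\omega(dz)$, decorated according to $\rho/c$. The map $z\mapsto-z/\theta$ turns this process into $\mathcal P_B$, with $C_B=Kc$. The process $\mathcal P_B$ lies in $\mathcal N$, since finitely many Poisson atoms lie above any level and the decorations have maximum $0$. Convergence of these Laplace functionals implies convergence in law in $\mathcal N$. ∎

## 7. Several blocks

Let $\mathcal A_n$ be the centred extremal process of a single block with parameter $\theta$. Write $\mathcal A_n\langle\beta\rangle=\int e^{\beta y}\mathcal A_n(dy)$. For $\beta>\theta$, Lemma 7 says that $\mathbb P(\mathcal A_n\langle\beta\rangle\ge e^{\beta x/\theta})\le C(1+x)e^{-x}$ for all $x\ge0$. Therefore
$$\limsup_n\mathbb E\big[\mathcal A_n\langle\beta\rangle^{s/\beta}\big]<\infty\qquad(0<s<\theta<\beta).\tag{7.1}$$

**Proof of Theorem 1.** We use induction on the number of blocks, and prove at the same time that
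$$\limsup_n\mathbb Ee^{s\max\mathcal E_n}<\infty\qquad(0<s<\theta_1).\tag{7.2}$$
For one block, this follows from Section 6 and (7.1).

With several blocks, the branching property gives $\mathcal E_n=\mathcal A_n\circledast\mathcal F_n$ in law. Here $\mathcal A_n$ is the extremal process of the first block, and $\mathcal F_n$ is that of the model formed by the other blocks. Both models satisfy (H1)–(H3), because $H_p=0$ at the end of each block. Hence
$$\mathcal A_n\Rightarrow\mathcal A:=\mathcal P_{B_1},\qquad\mathcal F_n\Rightarrow\mathcal F:=\mathcal P_{B_2}\circledast\cdots\circledast\mathcal P_{B_T}.$$

Choose $\theta_{B_1}<\beta'<\beta<\theta_{B_2}$. By the induction hypothesis, $\mathbb Ee^{\beta\max\mathcal F_n}\le C$. It follows that $\mathbb E[e^{\beta\max\mathcal E_n}\mid\mathcal A_n]\le C\mathcal A_n\langle\beta\rangle$. Jensen's inequality and (7.1) give (7.2).

Fix $y\in\mathbb R$ and $A>0$. The probability that some atom of $\mathcal A_n$ in $(-\infty,-A]$ produces an atom of $\mathcal E_n$ in $[y,\infty)$ is at most
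$$\mathbb E\Big[1\wedge Ce^{-\beta y}e^{-(\beta-\beta')A}\,\mathcal A_n\langle\beta'\rangle\Big].\tag{7.3}$$
By (7.1), this tends to $0$ as $A\to\infty$, uniformly in large $n$.

By Fatou's lemma, $\mathcal A\langle\beta'\rangle<\infty$ a.s. and $\mathbb Ee^{\beta\max\mathcal F}<\infty$. So the same estimate holds for $\mathcal A\circledast\mathcal F$. In particular, $\mathcal A\circledast\mathcal F\in\mathcal N$ a.s.

Choose $A$ such that $\mathcal A$ a.s. has no atom at $-A$. Then the finitely many atoms of $\mathcal A_n$ above $-A$ converge in law to those of $\mathcal A$. Translation and finite sums are continuous on $\mathcal N$, so
$$\mathcal A_n|_{(-A,\infty)}\circledast\mathcal F_n\ \Longrightarrow\ \mathcal A|_{(-A,\infty)}\circledast\mathcal F .$$
Letting $A\to\infty$ and using (7.3) gives $\mathcal E_n\Rightarrow\mathcal A\circledast\mathcal F$. ∎

**Proof of Corollary 2.** All the $\lambda_{B,n}$ are Lebesgue measure, so the full sequence converges. The limit is a Poisson process with intensity $C_{B_1}Z_{B_1}\theta_1e^{-\theta_1y}dy$, decorated by independent copies of
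$$\mathcal D'=\mathcal D_{B_1}\circledast\mathcal P_{B_2}\circledast\cdots\circledast\mathcal P_{B_T}.$$
By the Poisson mapping theorem, the maxima of the nonempty clusters form a Poisson process with intensity $C_*Z_{B_1}\theta_1e^{-\theta_1y}dy$, where
$$C_*=C_{B_1}\,\mathbb Ee^{\theta_1\max\mathcal D'} .$$
This constant is positive, because $\mathcal D'$ is nonempty with positive probability. It is finite, because the limit lies in $\mathcal N$ and $\mathbb P(Z_{B_1}>0)>0$.

Seen from their maxima, the clusters are i.i.d. marks. Their law is that of $\mathcal D'$ seen from its maximum, biased by $e^{\theta_1\max\mathcal D'}$. The formula for the maximum follows from the continuity of the maximum on $\mathcal N$. ∎

**Proof of Corollary 3.** There is a single non-lattice block, with $a=b=1$ and $\Gamma=[0,1]$. Since $\mathbb P(\min W\ge-\varepsilon)=1-e^{-2\varepsilon^2}$, we have $\Pi=2$. Theorem 1 gives the stated intensity. Our $Z$ is $\theta$ times the derivative martingale limit $Z^{(1)}$ of [16].

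To identify the decoration, apply Theorem 11 to the one-stage model with law $\mathcal L_2$ and $N=n$, started from $x=\ell_n=\frac32\log n$. This model has the same measure $\rho$. Under $\mathbb P_x$, the event $\{z_n\le0\}$ is the event that the maximum of the $\mathcal L_2$-walk is at least $n\kappa_2/\theta=n\kappa_2'(\theta)$.

Take $\Phi(z,\mathcal C)=g(z)e^{-\int f\,d\mathcal C}$, with $f$ as in Section 6, and let continuous functions $g$ approximate $\mathbf 1_{(-\infty,0]}$ from above and from below. Dividing by the same asymptotic formula for $f=0$ gives
$$\mathbb E_x\big[e^{-\int f\,d\mathcal C^{\min}}\,\big|\,z_n\le0\big]\to\frac1c\int e^{-\int f\,d\mathcal C}\,\rho(d\mathcal C).$$
After the change of variable $z\mapsto-z/\theta$, this is the required convergence to $\mathcal D$. ∎

## References

1. E. Aïdékon, Convergence in law of the minimum of a branching random walk, *Ann. Probab.* 41 (2013).
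2. E. Aïdékon and Z. Shi, The Seneta–Heyde scaling for the branching random walk, *Ann. Probab.* 42 (2014).
3. A. Alban, A. Bovier, A. Gros and L. Hartung, From 1 to infinity: the log-correction for the maximum of variable-speed branching Brownian motion, arXiv:2405.03580.
4. J. Berestycki, É. Brunet, A. Cortines and B. Mallein, A simple backward construction of branching Brownian motion with large displacement and applications, arXiv:1810.05809.
5. J. D. Biggins, Martingale convergence in the branching random walk, *J. Appl. Probab.* 14 (1977).
6. J. D. Biggins and A. E. Kyprianou, Measure change in multitype branching, *Adv. Appl. Probab.* 36 (2004).
7. E. Bolthausen, On a functional central limit theorem for random walks conditioned to stay positive, *Ann. Probab.* 4 (1976).
8. A. Bovier and L. Hartung, The extremal process of two-speed branching Brownian motion, *Electron. J. Probab.* 19 (2014); and Variable speed branching Brownian motion 1. Extremal processes in the weak correlation regime, arXiv:1403.6332.
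9. A. Bovier and I. Kurkova, Derrida's generalised random energy models 1: models with finitely many hierarchies, *Ann. Inst. H. Poincaré Probab. Statist.* 40 (2004).
10. M. Bramson, J. Ding and O. Zeitouni, Convergence in law of the maximum of nonlattice branching random walk, arXiv:1404.3423.
11. L. Chataignier and L. Luo, Upper moderate deviation probabilities for the maximum of a branching random walk, arXiv:2601.08766.
12. X. Chen, A necessary and sufficient condition for the nontrivial limit of the derivative martingale in a branching random walk, *Adv. Appl. Probab.* 47 (2015).
13. R. Durrett, D. Iglehart and D. Miller, Weak convergence to Brownian meander and Brownian excursion, *Ann. Probab.* 5 (1977).
14. M. Fang and O. Zeitouni, Branching random walks in time inhomogeneous environments, arXiv:1112.1113.
15. M. V. Kozlov, On the asymptotic behavior of the probability of non-extinction for critical branching processes in a random environment, *Theory Probab. Appl.* 21 (1976).
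16. L. Luo, The extremal process of two-speed branching random walk, arXiv:2503.05994.
17. L. Luo, Precise upper deviation estimates for the maximum of a branching random walk, arXiv:2403.03687.
18. R. Lyons, A simple path to Biggins' martingale convergence for branching random walk, in *Classical and Modern Branching Processes*, Springer, 1997.
19. T. Madaule, Convergence in law for the branching random walk seen from its tip, *J. Theoret. Probab.* 30 (2017).
20. B. Mallein, Maximal displacement in a branching random walk through interfaces, *Electron. J. Probab.* 20 (2015), arXiv:1305.6201.
21. F. Ouimet, Maxima of branching random walks with piecewise constant variance, arXiv:1509.08172.
22. C. Stone, On local and ratio limit theorems, *Proc. Fifth Berkeley Symp. Math. Statist. Probab.*, vol. II, part 2 (1967).
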